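\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\def\Hr{\mathcal{H}}
\def\Dr{\mathcal{D}}
\def\Er{\mathcal{E}}
\def\Kr{\mathcal{K}}
\def\Or{\mathcal{O}}
\def\Rr{\mathcal{R}}
\def\Yr{\mathcal{Y}}
\def\xT{\mathbb{T}}
\def\xR{\mathbb{R}}
\def\xZ{\mathbb{Z}}
\def\Vb{\overline{V}}
\def\un{\mathbf{1}}
\def\eps{\varepsilon}

\title{Stabilization of gravity water waves of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

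\begin{document}

\begin{abstract}
We consider two-dimensional gravity waves in a tank, damped by Alazard's pneumatic beach. We prove that the beach, however short, absorbs every wave whose free surface stays equicontinuous and away from the bottom. No smallness is required, and no bound is imposed on the velocity. Moreover, the energy is $O(t^{-2s})$ as long as the surface remains in a bounded subset of $H^s$ with $s>3/2$. This exponent is optimal for the linearized equations.
\end{abstract}

\maketitle

\section{Introduction}

A wave tank, physical or numerical, imitates the open sea only if the waves which reach its end do not come back. One way to remove them is to let the pressure above a small part of the free surface, called the absorbing beach, react to the motion of the fluid. For two-dimensional gravity waves, Alazard \cite{Al} proposed the law
\begin{equation}\label{law}
\partial_xP_{ext}=\chi(x)\Vb,\qquad \Vb(t,x)=\int_{-h}^{\eta(t,x)}\phi_x(t,x,y)\,dy .
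\end{equation}
Here $\chi\ge0$ is a cut-off function, $\eta$ is the elevation of the surface and $\phi$ is the velocity potential. With this law the Cauchy problem is locally well-posed and the energy $\Hr$ is non-increasing. The problem is to decide whether $\Hr$ tends to zero, and how fast.

The stabilization theorem of \cite[Theorem 2.3]{Al} reads as follows. Suppose that $\chi=1$ near the wall $x=L$. Let $m$ be a weight equal to $x$ outside this neighborhood, with $m(L)=0$. If a regular solution on $[0,T]$ satisfies
\begin{equation}\label{old1}
\rho\ge-h,\quad |\rho_x|\le c<\tfrac12,\qquad\text{where }\rho=(m-x)\eta_x+\big(\tfrac54+\tfrac{m_x}{2}\big)\eta,
\end{equation}
then
\begin{equation}\label{old2}
T\,\Hr(T)\le C\big(1+N_1+\sqrt T N_2\big)\Hr(0).
\end{equation}
The number $N_j$ is the supremum in time of the $L^2$-norm of an expression containing $j$ derivatives of $\psi=\phi|_{y=\eta}$, divided by $\Hr(0)^{1/2}$.

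This result has three limitations. First, \eqref{old1} is a smallness condition: it forces $|\eta_x|<2/7$ outside the beach and it involves $\eta_{xx}$ inside. Second, no decay follows unless two derivatives of $\psi$ are controlled. Third, for waves with wave number $k$ one has $N_2\sim k^{3/2}$. So \eqref{old2} gives an absorption time of order $k^3$, while the linearized equations suggest $k$.

The later results that we know of for the full equations concern waves with surface tension (Alazard \cite{AlST}, Ding and Zhao \cite{DZ}) or under an elastic sheet (Li and Yang \cite{LY}). In these problems short waves travel fast. For gravity waves, polynomial decay rates were obtained for linear models by Alazard, Marzuola and Wang \cite{AMW}; see also \cite{WW}, and \cite{Moon} for a nonlinear toy model.

In this paper we address the three limitations, for any beach and for waves of any amplitude. Assuming that the surface stays away from the bottom, we prove the following.
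\begin{enumerate}
\item If the profiles $\eta(t,\cdot)$ have a common modulus of continuity, then $\Hr(t)\to0$, uniformly with respect to the solution. In particular, every wave whose slope stays bounded is absorbed.
\item If the profiles stay in a compact subset of $C^1$, then a wave with mean wave number $k$ satisfies $\int_0^T\Hr\,dt\le C(1+k)\Hr(0)$.
\item If the profiles stay in a bounded subset of $H^s$, $s>3/2$, then $\Hr(t)\le Ct^{-2s}$.
\end{enumerate}
Like \eqref{old2}, these are statements about regular solutions on their interval of existence. We do not study global existence; large water waves are known to develop singularities \cite{CCFGG}.

\subsection*{Organization of the paper}
Section~\ref{S:2} contains the statements. Section~\ref{S:3} describes the method and establishes the integral identities used throughout. The two theorems are proved in Sections~\ref{S:4} and~\ref{S:5}. Appendix~\ref{S:A} shows that the exponents cannot be improved for the linearized equations.

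\section{Main results}\label{S:2}

\subsection{The equations}
The fluid occupies $\Omega(t)=\{0<x<L,\ -h<y<\eta(t,x)\}$. Its velocity is $U=(u,v)=\nabla\phi$. The potential $\phi$ is harmonic, its normal derivative vanishes on the walls and on the bottom, and its trace on the free surface is $\psi$. With
$$
G(\eta)\psi=(v-\eta_xu)|_{y=\eta}=-\partial_x\Vb,\qquad
N(\eta)\psi=\big(\tfrac12u^2-\tfrac12v^2+\eta_xuv\big)\big|_{y=\eta},
$$
the equations are
\begin{equation}\label{WW}
\left\{\begin{aligned}
&\partial_t\eta=G(\eta)\psi,\\
&\partial_t\psi+g\eta+N(\eta)\psi=-P_{ext}.
\end{aligned}\right.
\end{equation}
The pressure $P_{ext}$ is given by \eqref{law} and has mean value zero. We only assume that
$$
\chi\in C^\infty([0,L]),\qquad \chi\ge0,\qquad \chi\not\equiv0 .
$$

Let $H^\sigma_e$ be the space of functions in $H^\sigma(0,L)$ whose derivative vanishes at $0$ and $L$. As in \cite{Al}, a solution is \emph{regular} if $\eta$ and $\psi$ belong to $C^0([0,T];H^\sigma_e)\cap C^1([0,T];H_e^{\sigma-1})$ for some $\sigma>5/2$, with $\eta>-h$ and $\int_0^L\eta\,dx=0$. In this case $\nabla\phi\in C^1(\overline{\Omega(t)})$, and the energy
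$$
\Hr=\frac g2\int_0^L\eta^2\,dx+\frac12\iint_{\Omega(t)}|U|^2\,dy\,dx
$$
satisfies
\begin{equation}\label{diss}
\frac{d\Hr}{dt}=-\Dr,\qquad \Dr=\int_0^L\chi\Vb^2\,dx
\end{equation}
(see \cite[Proposition 3.2 and \S2.3]{Al}). Below, Sobolev norms are those of the even $2L$-periodic extensions.

\begin{defi}
A set $\Kr$ is \emph{admissible} if it is a compact subset of $C^0([0,L])$ whose elements have mean value zero and satisfy $\min\eta>-h$. A \emph{$\Kr$-solution} on $[0,T]$ is a regular solution of \eqref{WW} such that $\eta(t)\in\Kr$ for all $t\in[0,T]$.
\end{defi}

For example, the functions of mean zero with $\eta\ge-h/2$ and with a prescribed modulus of continuity form an admissible set. The definition puts no restriction on $\psi$. Unless otherwise indicated, constants depend only on $g,h,L,\chi$ and $\Kr$.

\subsection{Absorption of large waves}

\begin{theo}\label{T1}
Let $\Kr$ be admissible and let $\eps>0$. There is $T_\eps$ such that every $\Kr$-solution on $[0,T]$ with $T\ge T_\eps$ satisfies
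$$
\Hr(T)+\|\eta(T)\|_{L^\infty}\le\eps .
$$
\end{theo}

This yields a necessary and sufficient condition for absorption.

\begin{coro}\label{C1}
Consider a regular solution on $[0,\infty)$ with $\inf_{t,x}\eta>-h$. Then $\Hr(t)+\|\eta(t)\|_{L^\infty}\to0$ as $t\to\infty$ if and only if the family $(\eta(t,\cdot))_{t\ge0}$ is equicontinuous.
\end{coro}
\begin{proof}
An equicontinuous family of functions with mean zero is bounded. Its closure is therefore admissible, and Theorem~\ref{T1} applies. Conversely, a continuous curve in $C^0([0,L])$ which has a limit at infinity has relatively compact range.
\end{proof}

\subsection{Quantitative estimates}
The sharp estimates use a condition which concerns only the elements of $\Kr$ of small height:
\begin{equation}\label{S}\tag{S}
\begin{gathered}
\text{there are $a>0$ and $\Lambda<2/\sqrt5$ such that}\\
\text{every $\eta\in\Kr$ with $\|\eta\|_{L^\infty}\le a$ is $\Lambda$-Lipschitz.}
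\end{gathered}
\end{equation}
Every admissible set which is compact in $C^1$ satisfies \eqref{S}, since in such a set uniform convergence to $0$ implies convergence in $C^1$. So \eqref{S} holds for
$$
\Kr=\Big\{\eta\ :\ \int_0^L\eta\,dx=0,\quad \eta\ge-h+h_0,\quad\|\eta\|_{H^s}\le M\Big\},\qquad s>\tfrac32,
$$
whatever the values of $h_0>0$ and $M$. In particular \eqref{S} allows arbitrarily steep waves.

\begin{theo}\label{T2}
Let $\Kr$ be admissible and consider a $\Kr$-solution on $[0,T]$.
\begin{enumerate}[(i)]
\item For every $k>0$ there is a constant $C_k$ such that
$$
\int_0^T\|\psi_x\|_{L^2}^2\,dt\le k\int_0^T\Hr\,dt\quad\Longrightarrow\quad\int_0^T\Hr\,dt\le C_k\Hr(0).
$$
\item Assume \eqref{S}, and let $\Yr$ be either of the functions $\|\psi_x(t)\|_{L^2}$ and $\|\eta(t)\|_{H^{1/2}}$. Then, for all $\lambda\ge1$,
\begin{equation}\label{main}
\int_0^T\Hr\,dt\le C\lambda\,\Hr(0)+\frac C\lambda\int_0^T\Yr^2\,dt .
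\end{equation}
In particular,
\begin{equation}\label{main2}
\int_0^T\Yr^2\,dt\le k\int_0^T\Hr\,dt\quad\Longrightarrow\quad\int_0^T\Hr\,dt\le C(1+k)\Hr(0).
\end{equation}
\end{enumerate}
\end{theo}

The ratio $\int\Yr^2dt/\int\Hr\,dt$ plays the role of a mean wave number. To compare with \eqref{old2}, set $\widetilde N=\sup_t\|\psi_x\|_{L^2}/\Hr(0)^{1/2}$ and take $\lambda=1+\sqrt T\widetilde N$. Then \eqref{main} gives
$$
T\,\Hr(T)\le C(1+\sqrt T\widetilde N)\Hr(0),
$$
which involves one derivative of $\psi$ instead of two. The other choice of $\Yr$ dispenses with $\psi$ altogether.

\begin{coro}\label{C2}
Let $\Kr$ be an admissible set satisfying \eqref{S}, and consider a $\Kr$-solution on $[0,T]$ with $T\ge1$.
\begin{enumerate}[(i)]
\item For every $s\ge1/2$,
\begin{equation}\label{rate}
\Hr(T)\le C_s\,T^{-2s}\sup_{0\le t\le T}\|\eta(t)\|_{H^s}^2 .
\end{equation}
\item If $\Yr^2\le k\Hr$ on $[0,T]$ with $k\ge1$, then $\Hr(T)\le2e^{-cT/k}\Hr(0)$.
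\end{enumerate}
\end{coro}

For instance, the conditions $\eta\ge-h/2$ and $|\eta_x|\le\Lambda<2/\sqrt5$ alone give $\Hr(T)\le CT^{-2}$.

\begin{proof}
(i) Let $M=\sup_t\|\eta\|_{H^s}$. Lemma~\ref{L:bounds} below gives $\Hr(0)\le CM^2$, so we may assume $0<M<\infty$. Set $q(t)=t^{2s}\Hr(t)/M^2$. By interpolation, $\|\eta\|_{H^{1/2}}^2\le C\Hr^{1-1/(2s)}M^{1/s}$. For $1/\delta\le t\le T/2$, apply \eqref{main} on $[t,2t]$ with $\lambda=\delta t$. Since $\Hr$ is non-increasing,
$$
q(2t)\le4^sC\big(\delta q(t)+\delta^{-1}q(t)^{1-1/(2s)}\big)\le\tfrac12q(t)+C_s,
$$
once $\delta$ is fixed small enough in terms of $s$. Also $q(t)\le C_s$ for $t\le2/\delta$. By induction $q$ is bounded on $[0,T]$ by a constant independent of $T$.

(ii) By \eqref{main2}, the energy is at least halved on each interval of length $4Ck$.
\end{proof}

\begin{rema}
Our constants come from compactness arguments and, unlike the one in \eqref{old2}, they are not explicit. We do not know whether \eqref{S} can be dropped from Theorem~\ref{T2}(ii). The optimality of \eqref{main2} and \eqref{rate} is proved only for the linearized system.
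\end{rema}

\section{Strategy of the proof: integral identities}\label{S:3}

\subsection{Outline}
Theorem~\ref{T1} follows the pattern of the invariance principle of LaSalle and Dafermos \cite{Da}. We take a limit of solutions whose dissipation tends to zero, and show that it is at rest. Two difficulties arise.

The first is that only the energy is bounded, so that kinetic energy might concentrate on the surface. We exclude this by observing that the corresponding defect of momentum flux is positive definite, which is incompatible with the rank-one theorem \cite{Alb,DPR}.

The second is a problem of unique continuation. Over the beach the limiting surface is stationary, but the fluid may slide along it. So results for waves at rest on an open set, such as \cite{Ki}, do not apply. Besides, this surface is merely continuous, and Bernoulli's law holds only in a weak sense, similar to the one used for steady waves in \cite{VW}. By a reflection argument in the spirit of Lewy \cite{Le}, we show that either the velocity is independent of time, or its trace on the bottom is a global smooth solution of the Burgers equation. In both cases it vanishes.

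Theorem~\ref{T1} reduces Theorem~\ref{T2}(ii) to waves of small height. For these we use the multiplier method of \cite{Al,AlObs} (see also \cite{AIT}) to bound the energy by the kinetic energy under the beach. A further multiplier, which is the high-frequency part of $\eta$, bounds the latter with the sharp loss. Lower order terms are removed by compactness and uniqueness, as in \cite{BLR} and, for capillary waves, \cite{DZ}.

\subsection{Identities}
We extend $\eta,\psi,\phi,\chi$ and $P_{ext}$ to even functions of $x\in\xT=\xR/2L\xZ$. From now on $\int$ denotes the integral over $\xT$ unless another variable is indicated, and $\iint$ denotes the integral over the extended domain, still called $\Omega(t)$. This multiplies $\Hr$ and $\Dr$ by $2$. Set
$$
u_b=u|_{y=-h},\qquad S=U\otimes U-\tfrac12|U|^2I ,
$$
and notice that $\dv S=0$. For a vector field $X=(X_1,X_2)$, write $X_\nu=(X_2-\eta_xX_1)|_{y=\eta}$.

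Since $\psi_x=(u+\eta_xv)|_{y=\eta}$, on the free surface one has
$$
S\begin{pmatrix}-\eta_x\\1\end{pmatrix}=\begin{pmatrix}\psi_xG(\eta)\psi+\eta_xN(\eta)\psi\\-N(\eta)\psi\end{pmatrix}.
$$
So for $X$ of class $C^1$ the divergence theorem gives
\begin{equation}\label{Rel}
\int\big(X_1|_{y=\eta}\,\psi_xG(\eta)\psi-X_\nu N(\eta)\psi\big)=\iint S:\nabla X-\frac12\int X_2|_{y=-h}\,u_b^2 .
\end{equation}
The case $X=(0,f(x))$ is \cite[Lemma 5.5]{Al}:
\begin{equation}\label{Rel2}
\int fN(\eta)\psi=-\iint f_xuv+\frac12\int fu_b^2 .
\end{equation}
We subtract from $\psi$ and $\phi$ the mean value of $\psi$, so that $\int\psi=0$ from now on. By \eqref{Rel2} with $f=1$, this replaces $P_{ext}$ in \eqref{WW} by
$$
p=P_{ext}-\frac1{4L}\int u_b^2 .
$$

The next lemma is a local form of the conservation laws of Benjamin and Olver \cite{BO}.

\begin{lemm}
For every smooth vector field $X=X(x,y)$ on $\xT\times\xR$,
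\begin{equation}\label{Id}
\begin{aligned}
\frac d{dt}\int\psi X_\nu={}&\iint S:\nabla X+\iint U\cdot\nabla(\phi\dv X)\\
&-\frac12\int X_2|_{y=-h}\,u_b^2-\int(g\eta+p)X_\nu .
\end{aligned}
\end{equation}
\end{lemm}
\begin{proof}
One has $\partial_tX_\nu=(\dv X)|_{y=\eta}\,\eta_t-\partial_x(X_1|_{y=\eta}\,\eta_t)$. Hence the left-hand side equals
$$
\int(\phi\dv X)|_{y=\eta}\,G(\eta)\psi+\int X_1|_{y=\eta}\,\psi_xG(\eta)\psi-\int\big(N(\eta)\psi+g\eta+p\big)X_\nu .
$$
Apply Green's formula to the first integral, and use \eqref{Rel}.
\end{proof}

With $X=(0,y)$ we recover the virial identity of Alazard and Zuily \cite{AZ}, with a pressure term:
\begin{equation}\label{Vir}
\frac d{dt}\int\eta\psi=\iint\big(\tfrac12u^2+\tfrac32v^2\big)+\frac h2\int u_b^2-g\int\eta^2-\int P_{ext}\,\eta .
\end{equation}

\subsection{First bounds}
Fix an admissible set $\Kr$, and $h_0>0$ such that $\eta\ge-h+h_0$ for all $\eta\in\Kr$. Introduce
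$$
\Er=\iint|U|^2,\qquad \ell=\Big(\iint\phi^2+\int\Vb^2\Big)^{1/2},\qquad\phi^*(x)=\sup_{-h\le y\le\eta(x)}|\phi(x,y)| .
$$

\begin{lemm}\label{L:bounds}
Every $\Kr$-solution on $[0,T]$ satisfies
\begin{equation}\label{b1}
\|\phi^*\|_{L^2}+\ell\le C\sqrt\Er,\qquad\|u_b\|_{L^\infty}+\sqrt\Dr\le C\ell,\qquad\|P_{ext}\|_{H^1}\le C\sqrt\Dr .
\end{equation}
If $T\ge1$, then also
\begin{equation}\label{b2}
\Hr(0)\le C\sup_{0\le t\le1}\|\eta(t)\|_{L^2}^2\le C',\qquad\|p\|_{H^1}\le C\ell .
\end{equation}
\end{lemm}
\begin{proof}
By even reflection, $\phi$ is harmonic in $\{|y+h|<h_0\}$. Interior estimates give $\|u_b\|_{L^\infty}\le C\min(\ell,\sqrt\Er)$. If $c$ is the mean value of $\phi$ on the bottom, it follows that
$$
|\phi(x,y)-c|\le C\sqrt\Er+\int_{-h}^{\eta(x)}|v|\,dy .
$$
Taking $y=\eta(x)$ and using $\int\psi=0$, we get $|c|\le C\sqrt\Er$. The remaining bounds in \eqref{b1} follow from the Cauchy--Schwarz and Poincar\'e inequalities.

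In particular $\Dr\le C\Hr$, so $\Hr(t)\ge e^{-Ct}\Hr(0)$. On the other hand, \eqref{Vir} gives
$$
\Hr\le\frac d{dt}\int\eta\psi+C\sqrt\Hr\,\|\eta\|_{L^2}.
$$
Integration over $[0,1]$ yields $\Hr(0)\le C\sqrt{\Hr(0)}\sup_{[0,1]}\|\eta\|_{L^2}$, which is the first part of \eqref{b2}. Thus $\ell$ is bounded, and $|p-P_{ext}|\le C\ell^2\le C'\ell$.
\end{proof}

We also fix an open interval $J_0$, with closure in $(0,L)$, such that $\chi>0$ on $\overline{J_0}$. Then $\|\Vb\|_{L^2(J_0)}^2\le C\Dr$.

\section{Proof of Theorem~\ref{T1}}\label{S:4}

It suffices to prove the following statement.

\begin{prop}\label{P:key}
Let $(\eta_n,\psi_n)$ be $\Kr$-solutions on $[0,T_n]$. If $T_n\to\infty$ and $\int_0^{T_n}\Dr_n\,dt\to0$, then $\Hr_n(0)\to0$.
\end{prop}

Indeed, suppose that for some $\eps>0$ and all $n$ there is a $\Kr$-solution on $[0,n^2]$ with $\Hr(n^2)\ge\eps$. By \eqref{diss} and \eqref{b2}, it dissipates at most $C/n$ on some interval of length $n$. After a translation in time this contradicts the proposition. So $\Hr(T)\to0$ uniformly. The same is then true of $\|\eta(T)\|_{L^\infty}$, because on the compact set $\Kr$ convergence in $L^2$ implies uniform convergence.

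We prove Proposition~\ref{P:key} in five steps. It is enough to obtain the conclusion along a subsequence.

\bigskip
\noindent\textbf{Step 1: compactness.}
We allow a normalization, which will be needed in Section~\ref{S:5}.

\begin{lemm}\label{L:comp}
Let $(\eta_n,\psi_n)$ be $\Kr$-solutions on $[0,T_n]$ with $T_n\to\infty$, and let $e_n>0$ satisfy $\Hr_n(0)\le Ce_n^2$. Along a subsequence the following holds. For every $t\ge0$ there are $\eta(t)\in\Kr$ and a harmonic function $\phi(t)$ in the corresponding domain $\Omega(t)$, with $\|\phi(t)\|_{H^1(\Omega(t))}\le C$, such that whenever $t_n\to t$:
\begin{enumerate}[(a)]
\item $\eta_n(t_n)\to\eta(t)$ uniformly;
\item $e_n^{-1}\phi_n(t_n)\to\phi(t)$ with all spatial derivatives, uniformly on compact subsets of $\{-h\le y<\eta(t,x)\}$;
\item extending functions by $0$ above the surface, $e_n^{-1}\phi_n(t_n)\to\phi(t)$ and $e_n^{-1}\Vb_n(t_n)\to\Vb(t)$ strongly in $L^2$, and $e_n^{-1}U_n(t_n)\rightharpoonup U(t)$ weakly in $L^2$.
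\end{enumerate}
Here $U=\nabla\phi$ in $\Omega(t)$ and $\Vb=\int_{-h}^\eta u\,dy$. Consequently the limits are continuous in $t$ for the same modes of convergence.
\end{lemm}
\begin{proof}
The functions $\partial_t\eta_n=-\partial_x\Vb_n$ are bounded in $H^{-1}$. On the compact set $\Kr$, the $H^{-1}$ distance and the uniform distance are uniformly equivalent. So (a) follows from Ascoli's theorem.

For $X\in C_c^\infty(\xT\times(-h,\infty))^2$ set
$$
I_n^X(t)=e_n^{-1}\int\psi_nX_\nu=e_n^{-1}\iint_{\Omega_n(t)}\dv(\phi_nX).
$$
Then $|I^X_n|\le C\|X\|_{C^1}$. The identities
$$
\int pX_\nu=\iint\dv(pX),\qquad\int\eta X_\nu=\int\!\!\int_0^\eta\dv(yX)\,dy\,dx,
$$
together with \eqref{Id} and Lemma~\ref{L:bounds}, show that $|dI_n^X/dt|\le C_X$. By a diagonal extraction, $I_n^X$ converges locally uniformly to some $I^X$, for every $X$.

Let $t_n\to t$. By interior estimates, every subsequence has a further subsequence along which $e_n^{-1}\phi_n(t_n)$ converges as in (b). The limit $\varphi$ is harmonic, is bounded in $H^1(\Omega(t))$, and satisfies $\varphi_y=0$ on the bottom. By \eqref{b1} and the Cauchy--Schwarz inequality, the layer $\{|y-\eta(t,x)|<\delta\}$ contributes $O(e_n\sqrt\delta)$ to $\|\phi_n\|_{L^2}$, to $\|\Vb_n\|_{L^2}$ and to $\|U_n\|_{L^1}$. So the convergence also holds as in (c), and $\iint_{\Omega(t)}\dv(\varphi X)=I^X(t)$.

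It remains to see that this determines $\varphi$. The difference $f$ of two such limits satisfies $\iint_{\Omega(t)}\dv(fX)=0$ for all $X$. This means that its extension by zero belongs to $H^1(\xT\times(-h,\infty))$. The translate $f_\delta(x,y)=f(x,y+\delta)$ vanishes near the surface, so $\iint\nabla f\cdot\nabla f_\delta=0$ by Green's formula. Letting $\delta\to0$ we find that the extension is constant, hence $f=0$.
\end{proof}

In the rest of this section we consider a sequence as in Proposition~\ref{P:key}. We apply the lemma with $e_n=1$, which is allowed by \eqref{b2}. Since the dissipation tends to zero, $\Vb=0$ on $[0,\infty)\times J_0$. As $\partial_t\eta=-\partial_x\Vb$, the function $\eta$ is independent of $t$ on $J_0$. Also $p_n$ converges in $L^2_{loc}([0,\infty);H^1)$ to $p(t)=-\frac1{4L}\int u_b^2$.

For $f\in C^1(\xT\times\xR)$, the kinematic identity
\begin{equation}\label{kin}
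\iint_{\Omega(T)}f-\iint_{\Omega(0)}f=\int_0^T\!\!\iint_{\Omega(t)}U\cdot\nabla f\,dt
\end{equation}
holds for regular solutions and passes to the limit. To use it with less regular $f$, extend $\phi$ evenly across the bottom and set $\phi^\delta(x,y)=\phi(x,y-\delta)$. This function is smooth near $\overline{\Omega(t)}$. As $\delta\to0$ it converges to $\phi$ in $H^1(\Omega(t))$, with a uniform bound.

\bigskip
\noindent\textbf{Step 2: the kinetic energy does not concentrate.}
We use the following result. In the plane it is a form of Alberti's rank-one theorem \cite{Alb}.

\begin{theo}[{from \cite[Corollary 1.13]{DPR}}]\label{T:DPR}
Let $\mathsf m$ be a finite measure on an open subset of $\xR^2$ with values in $2\times2$ matrices, such that $\dv\mathsf m$ is a finite measure. Then $d\mathsf m/d|\mathsf m|$ has rank at most one, almost everywhere with respect to the singular part of $|\mathsf m|$.
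\end{theo}

\begin{lemm}\label{L:conc}
Let $J\subset\xT$ be an open set on which $\eta$ is independent of $t$. Put $\Or=J\times(-h,\infty)$ and $\omega=\Omega(0)\cap\Or$, and let $\theta\in C_c^\infty(0,\infty)$. Then $\int\theta\,U_n\otimes U_n\,dt$ converges to $\int\theta\,U\otimes U\,dt$ weakly as measures in $\Or$. Moreover, for all $X\in C_c^\infty(\Or)^2$,
\begin{equation}\label{Bern}
\int_0^\infty\!\!\iint_\omega\Big[\theta'\dv(\phi X)+\theta\,S:\nabla X-\theta\dv\big((gy+p)X\big)\Big]\,dt=0 .
\end{equation}
\end{lemm}
\begin{proof}
By linearity we may assume $\theta\ge0$. Let $\mu$ be a weak limit in $\Or$ of a subsequence of $\int\theta\,(U_n-U)\otimes(U_n-U)\,dt$. It takes values in non-negative symmetric matrices. By (a) and (b) it is carried by the graph of $\eta|_J$, which has Lebesgue measure zero. By (c), along the same subsequence,
$$
\int\theta\,U_n\otimes U_n\,dt\rightharpoonup\int\theta\,U\otimes U\,dt+\mu .
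$$

By \eqref{kin}, for all $t$,
\begin{equation}\label{tang}
\iint_\omega U\cdot\nabla f=0\qquad\text{for }f\in C_c^1(\Or).
\end{equation}
Using $\phi^\delta$ we deduce that $\iint_\omega U\cdot\nabla(\phi\dv X)=0$. Now multiply \eqref{Id} by $\theta$, integrate in time and let $n\to\infty$. The term $\phi_nU_n\cdot\nabla\dv X$ passes to the limit by (c). The terms $S_n:\nabla X$ and $|U_n|^2\dv X$ produce the defects $\mu-\frac12(\tr\mu)I$ and $(\tr\mu)I$. Therefore the left-hand side of \eqref{Bern} equals
$$
-\int_\Or\nabla X:d\big(\mu+\tfrac12(\tr\mu)I\big).
$$
That left-hand side has the form $\iint_\Or(\mathsf F:\nabla X+\mathsf f\cdot X)$ with $\mathsf F,\mathsf f\in L^1(\Or)$. So the measure $\mathsf m=\mathsf F\,dx\,dy+\mu+\frac12(\tr\mu)I$ has divergence $\mathsf f$. Its singular part is $\mu+\frac12(\tr\mu)I$, whose density with respect to $\tr\mu$ is at least $I/2$. Theorem~\ref{T:DPR} forces $\mu=0$, which proves both claims.
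\end{proof}

\bigskip
\noindent\textbf{Step 3: a reflection principle.}
In Steps 3 and 4 we take $J=J_0$ and identify $(x,y)$ with $z=x+iy$. The set $\omega$ is a Jordan domain with four marked corners. So, for some $d>0$, there is a conformal map
$$
Z\colon R=(0,1)\times(0,d)\longrightarrow\omega
$$
which extends to a homeomorphism of the closures, and which sends the lower side onto the bottom and the upper side onto the graph of $\eta$. By Schwarz reflection, $Z$ is holomorphic across the open lower side, and $Z'>0$ there.

\begin{lemm}\label{L:refl}
\begin{enumerate}[(i)]
\item The function $\un_\omega(Z^{-1})'$ belongs to $L^3_{loc}(\Or)$.
\item Let $f\in W^{1,3/2}_{loc}(\Or)$ be harmonic in $\omega$ and vanish outside $\omega$. Then the odd extension of $f\circ Z$ across the open upper side of $R$ is harmonic.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) Reflect $\beta=\IM Z^{-1}$ repeatedly across the vertical sides of $\omega$. We get a periodic harmonic function below a periodic continuous graph, equal to $0$ on the bottom and to $d$ on the graph. The maximum principle gives $\beta(x,y+\delta)\ge\beta(x,y)$ for small $\delta>0$. Hence $\RE(Z^{-1})'=\beta_y\ge0$, that is $\RE(1/Z')\ge0$ in $R$.

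By the Herglotz formula, a holomorphic function with non-negative real part in the unit disc is integrable for the area measure. A conformal map from the disc onto $R$ has bounded derivative away from the preimages of the corners. So for every interval $I\Subset(0,1)$,
$$
\iint_{Z(I\times(0,d))}|(Z^{-1})'|^3=\iint_{I\times(0,d)}\frac1{|Z'|}<\infty .
$$
The part of $\omega$ lying in a given compact subset of $\Or$ is contained in such a set $Z(I\times(0,d))$. This proves (i).

(ii) Let $R'=I\times(d/2,d)$, so that $Z(R')\Subset\Or$. The translates $f_\delta(x,y)=f(x,y+\delta)$ vanish near the graph, and by H\"older's inequality and (i),
$$
\iint_{R'}\big|\nabla\big((f_\delta-f)\circ Z\big)\big|=\iint_{Z(R')}|\nabla(f_\delta-f)|\,|(Z^{-1})'|\longrightarrow0 .
$$
Also $f_\delta\to f$ locally uniformly in $\omega$. Thus $f\circ Z$ belongs to $W^{1,1}(R')$ and has zero trace on the upper side. Its odd extension $\tilde f$ is therefore in $W^{1,1}$ of the doubled rectangle.

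We check that $\iint\nabla\tilde f\cdot\nabla\varphi=0$ for every test function $\varphi$. For even $\varphi$ this holds by symmetry. An odd $\varphi$ vanishes on the upper side. Cutting it off near that side gives test functions whose gradients are uniformly bounded and converge almost everywhere to $\nabla\varphi$, and dominated convergence applies. Weyl's lemma concludes the proof.
\end{proof}

\bigskip
\noindent\textbf{Step 4: unique continuation.}

\begin{lemm}\label{L:UC}
The limit velocity $U$ vanishes identically.
\end{lemm}
\begin{proof}
Let $\Psi=\int_{-h}^yu\,dy'$ be the stream function. By \eqref{tang}, the field $\un_\omega(-v,u)$ is the gradient of a function in $H^1_{loc}(\Or)$ which equals $\Psi$ in $\omega$. Integrating along vertical lines, we see that this function equals $\Vb=0$ above the graph. Thus
\begin{equation}\label{Psi}
\un_\omega\Psi\in H^1_{loc}(\Or),\qquad\nabla(\un_\omega\Psi)=\un_\omega\nabla\Psi .
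\end{equation}
Define
$$
F(t,\zeta)=(\phi+i\Psi)(t,Z(\zeta))+\int_0^tp(t')\,dt' ,
$$
and write $F'=\partial_\zeta F$. By Lemma~\ref{L:refl}, $\IM F$ vanishes continuously on both horizontal sides of $R$. So $F(t,\cdot)$ extends by reflections to a holomorphic function on $\Sigma=\{0<\RE\zeta<1\}$, which is real on the segments $\IM\zeta\in d\xZ$. Since $\iint_R|F'|^2=\iint_\omega|U|^2\le C$, the function $F'$ is bounded on $\{\RE\zeta\in I\}$ for each $I\Subset(0,1)$, uniformly in $t$. With (b), this shows that $F$ is continuous on $[0,\infty)\times\Sigma$.

For real $\theta\in C_c^\infty(0,\infty)$ set
$$
A_\theta=\int\theta'F\,dt,\qquad B_\theta=\frac12\int\theta\,(F')^2\,dt .
$$
These functions are holomorphic on $\Sigma$ and real on the horizontal sides of $R$. We distinguish two cases.

\smallskip
\emph{Case 1: $A_\theta\equiv0$ whenever $\int\theta\,dt=0$.}
Then $\partial_t^2F=0$. Being bounded in time, $F'$ does not depend on $t$, and neither does $U|_\omega$. Subtract from $\phi(t)$ its value at a fixed point of $\omega$. The resulting functions agree on $\omega$, hence on the connected sets $\Omega(t)\cap\Omega(t')$. They define one harmonic function $\Phi$ on $\bigcup_t\Omega(t)$, with $\|\Phi\|_{H^1(\Omega(t))}\le C$.

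The translate $\Phi^\delta$ is smooth near the compact set $\bigcup_{t\le T}\overline{\Omega(t)}$. Using it in \eqref{kin} and letting $\delta\to0$, we obtain
$$
T\iint_\omega|U|^2\le\int_0^T\!\!\iint_{\Omega(t)}|U|^2\,dt=\iint_{\Omega(T)}\Phi-\iint_{\Omega(0)}\Phi\le C
$$
for all $T$. So $U=0$ in $\omega$, and everywhere by analyticity.

\smallskip
\emph{Case 2: $A_{\theta_0}\not\equiv0$ for some $\theta_0$ with $\int\theta_0\,dt=0$.}
We first show that the surface contains an analytic arc. Put $w=u-iv=(F'/Z')\circ Z^{-1}$ and
$$
\mathsf a=A_{\theta_0}\circ Z^{-1},\qquad\mathsf b=\frac12\int\theta_0w^2\,dt=\frac{B_{\theta_0}}{(Z')^2}\circ Z^{-1}.
$$
Then $\un_\omega\mathsf a\in L^\infty_{loc}(\Or)$, and $\un_\omega\mathsf b\in L_{loc}^{3/2}(\Or)$ by Lemma~\ref{L:refl}(i).

Identify $X$ with $X_1+iX_2$, and write $\partial=\frac12(\partial_x-i\partial_y)$. One has $S:\nabla X=\RE(w^2\bar\partial X)$, and $\dv(fX)=2\RE\partial(fX)$ for real $f$. So \eqref{Bern}, applied to $X$ and to $iX$, gives
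$$
\iint_\omega\big[\partial\big((\RE\mathsf a)X\big)+\mathsf b\,\bar\partial X\big]=0 .
$$
By \eqref{Psi}, $\iint_\omega\partial((\IM\mathsf a)X)=0$. We may therefore replace $\RE\mathsf a$ by the antiholomorphic function $\bar{\mathsf a}$, and we obtain
$$
\partial(\un_\omega\bar{\mathsf a})+\bar\partial(\un_\omega\mathsf b)=0\quad\text{in }\Or .
$$
As $\Or$ is simply connected, there is $W\in W_{loc}^{1,3/2}(\Or)$ with $\partial W=\un_\omega\mathsf b$ and $\bar\partial W=-\un_\omega\bar{\mathsf a}$. This function is harmonic in $\omega$. It is constant above the graph, and we take the constant to be $0$. By Lemma~\ref{L:refl}(ii), $W\circ Z$ is harmonic across the upper side of $R$. Hence
$$
A_{\theta_0}Z'=-\overline{\partial_{\bar\zeta}(W\circ Z)}
$$
is holomorphic across that side. Since $A_{\theta_0}\not\equiv0$, there is an open segment $\gamma$ of the upper side across which $Z$ extends holomorphically, with $Z'\neq0$.

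Next we show that the analytic arc $Z(\gamma)$ is horizontal. The velocity is smooth up to this arc and tangent to it. So $Sn=-\frac12|U|^2n$ there, where $n$ is the normal and $|U|^2\circ Z=(F')^2/|Z'|^2$. Apply the divergence theorem in \eqref{Bern}, with $X$ supported near a point of the arc. For every $\theta$ we find
\begin{equation}\label{Bern2}
A_\theta-\frac{B_\theta}{|Z'|^2}=g\,\IM Z\int\theta\,dt\qquad\text{on }\gamma .
\end{equation}
Use this first with $\theta_0$, and then with some $\theta_1$ of integral $1$. On $\gamma$ we get
$$
|Z'|^2=Q:=\frac{B_{\theta_0}}{A_{\theta_0}},\qquad\IM Z=Y:=\frac1g\Big(A_{\theta_1}-\frac{B_{\theta_1}}Q\Big).
$$
The functions $Q\not\equiv0$ and $Y$ are meromorphic on $\Sigma$, and real on the lower side of $R$ away from their poles. Differentiating along $\gamma$ and using $\overline{Z'}=Q/Z'$, we obtain
$$
2iY'=Z'-\frac Q{Z'} .
$$
By analytic continuation this identity holds in $R$ and on its lower side. There the left-hand side is imaginary and the right-hand side is real. So $Y$ is constant, and $Z(\gamma)$ is a horizontal segment.

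It follows that $|Z'|^2=(Z')^2$ on $\gamma$. Then \eqref{Bern2} shows that $A_\theta-B_\theta/(Z')^2$ is constant in $R$. Going back to the variable $z$ and differentiating, we find
$$
\int(\theta'w-\theta\,w\,\partial w)\,dt=0
$$
in $\omega$. By analyticity the same holds in the whole strip $\{-h\le y<-h+h_0\}$. On the bottom this reads
$$
\partial_tu_b+u_b\partial_xu_b=0\qquad\text{in }(0,\infty)\times\xT .
$$
All the $x$-derivatives of $u_b$ are continuous by (b), so $u_b$ is a global smooth solution. Along a characteristic, $q=\partial_xu_b$ satisfies $\dot q=-q^2$. A negative value would blow up in finite time, so $\partial_xu_b\ge0$. Since $u_b$ is periodic with mean zero, $u_b=0$. Thus $w$ vanishes on the bottom, and $U=0$.
\end{proof}

\bigskip
\noindent\textbf{Step 5: end of the proof.}
Since $U=0$, the function $\eta$ is independent of $t$ on all of $\xT$. We apply Lemma~\ref{L:conc} with $J=\xT$, and use (b) near the bottom. This gives $\Er_n\to0$ in $L^1_{loc}(0,\infty)$. Let $\theta\in C_c^\infty(0,\infty)$ be non-negative with integral $1$. By \eqref{Vir} and Lemma~\ref{L:bounds},
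$$
g\int\theta\,\|\eta_n\|_{L^2}^2\,dt\le C\int(\theta+|\theta'|)\sqrt{\Er_n}\,dt\longrightarrow0 .
$$
Therefore $\Hr_n(0)\le\int\theta\,\Hr_n\,dt+\int_0^{T_n}\Dr_n\,dt\to0$. This proves Proposition~\ref{P:key} and Theorem~\ref{T1}.

\section{Proof of Theorem~\ref{T2}}\label{S:5}

Since $\int_0^T\Hr\,dt\le T\Hr(0)$, we may assume $T\ge1$, so that \eqref{b2} holds.

\bigskip
\noindent\textbf{Step 1: lower order terms.}

\begin{lemm}\label{L:low}
For every $\eps>0$ there is $C_\eps$ such that every $\Kr$-solution on $[0,T]$ satisfies
$$
\int_0^T\ell^2\,dt\le\eps\int_0^T\Hr\,dt+C_\eps\Hr(0).
$$
\end{lemm}
\begin{proof}
It suffices to find an integer $n$ such that every $\Kr$-solution on $[0,n]$ satisfies
\begin{equation}\label{low}
\ell(0)^2\le\eps\Hr(0)+n\int_0^n\Dr\,dt .
\end{equation}
Indeed, we then apply \eqref{low} with initial time $t\le T-n$, use $\ell^2\le C\Hr(0)$ for $t>T-n$, and integrate in $t$. This gives the lemma with $C_\eps=n^2+Cn$.

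Suppose that \eqref{low} fails for every $n$, for some solution $(\eta_n,\psi_n)$, and set $e_n=\Hr_n(0)^{1/2}$. Then $e_n>0$ and $\int_0^n\Dr_n\,dt\le Ce_n^2/n$. By Proposition~\ref{P:key}, $e_n\to0$. We apply Lemma~\ref{L:comp} with this normalization. The limit domain is the flat strip $\xT\times(-h,0)$. The limit $\Vb$ vanishes on $[0,\infty)\times J_0$, and $\phi(0)\ne0$ because $\ell_n(0)^2>\eps e_n^2$.

Writing $\psi_n=\phi_n|_{y=-h}+\int_{-h}^{\eta_n}v_n\,dy$, we see that $\psi_n/e_n$ converges weakly to $\psi=\phi|_{y=0}$. By \eqref{Rel2} and \eqref{b1}, $(N(\eta_n)\psi_n+p_n)/e_n\to0$ in the sense of distributions. Hence \eqref{WW} gives $\partial_t^2\psi=g\partial_x\Vb$. With $k_j=j\pi/L$, it follows that
$$
\psi=\sum_{j\ge1}\psi_j(t)\cos(k_jx),\qquad\Vb=-\sum_{j\ge1}\tanh(k_jh)\,\psi_j(t)\sin(k_jx),
$$
where $\psi_j(t)=\RE(c_je^{i\tau_jt})$ and $\tau_j=\sqrt{gk_j\tanh(k_jh)}$.

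The numbers $\tau_j$ are positive and distinct, and $\Vb(t)$ is bounded in $L^2$. So the averages $t^{-1}\int_0^te^{-i\tau_jt'}\Vb\,dt'$ converge weakly, as $t\to\infty$, to $-\frac12c_j\tanh(k_jh)\sin(k_jx)$. These averages vanish on $J_0$. Hence $c_j=0$ for all $j$, which contradicts $\phi(0)\neq0$.
\end{proof}

We can now prove part (i). Set $\mathcal I=\int_0^T\Hr\,dt$. By \eqref{Vir} and \eqref{b1}, $\mathcal I\le C\Hr(0)+C\int_0^T\Er\,dt$. Moreover $\Er=\int\psi G(\eta)\psi=\int\psi_x\Vb\le\|\psi_x\|_{L^2}\,\ell$. Under the assumption of (i), Lemma~\ref{L:low} gives
$$
\mathcal I\le C\Hr(0)+C(k\mathcal I)^{1/2}\big(\eps\mathcal I+C_\eps\Hr(0)\big)^{1/2}.
$$
The choice $\eps=1/(4C^2k)$ yields $\mathcal I\le C_k\Hr(0)$.

\bigskip
\noindent\textbf{Step 2: the multiplier method.}
We now assume \eqref{S}. In Steps 2 and 3 we work on a time interval on which $|\eta_x|\le\Lambda<2/\sqrt5$. Set
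$$
\Rr=\ell\sqrt\Hr+\|\eta\|_{L^\infty}\Hr .
$$
We claim that
\begin{equation}\label{rem}
\int u_b^2+\iint|\phi||U|+\|p\|_{H^1}\|\eta\|_{L^2}+\iint(|y|+|\eta|)|U|^2\le C\Rr .
\end{equation}
For the first three terms this is Lemma~\ref{L:bounds}. For the last one, Green's formula gives $\iint U\cdot\nabla((\eta-y)^2\phi)=0$, whence $\|(\eta-y)U\|_{L^2}\le C\ell$. It remains to write $|y|\le|\eta|+(\eta-y)$. We also record that
\begin{equation}\label{trace}
\|\psi\|_{H^{1/2}}\le C\sqrt\Hr ,
\end{equation}
by the trace theorem applied to $\phi(x,\eta(x)+y)$ on $\xT\times(-h_0,0)$.

Fix $\kappa\in C_c^\infty(J_0)$ with $\kappa\ge0$ and $\int\kappa=2L$. Then there is $m\in C^\infty(\xT)$ with $m_x=1-\kappa$. Put $\Er_\kappa=\iint\kappa|U|^2$.

\begin{lemm}\label{L:Mor}
There is $c>0$ such that
$$
c\,\Hr\le\frac d{dt}\int\Big(m\eta\psi_x+\big(\tfrac12m_x-c\big)\eta\psi\Big)+C\Er_\kappa+C\Rr .
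$$
\end{lemm}
\begin{proof}
Apply \eqref{Id} with $X=(m,-m_xy)$, for which $\dv X=0$ and $X_\nu=-\partial_x(m\eta)$. Apply it also with $X=(0,fy)$, where $f=1$ or $f=m_x$. Finally apply \eqref{Rel} with $X=(0,m_x(y-\eta))$. In view of \eqref{rem} we obtain
\begin{align}
\frac d{dt}\int m\eta\psi_x&=\iint m_x(u^2-v^2)+\frac g2\int m_x\eta^2+O(\Rr),\label{m1}\\
\frac d{dt}\int f\eta\psi&=\iint f\big(\tfrac12u^2+\tfrac32v^2\big)-g\int f\eta^2+O(\Rr),\label{m2}\\
0&=\iint m_x(u^2-v^2+2\eta_xuv)+O(\Rr).\label{m3}
\end{align}
Add to \eqref{m1} one half of \eqref{m2} with $f=m_x$, and subtract $5/12$ times \eqref{m3}:
$$
\frac d{dt}\int\big(m\eta\psi_x+\tfrac12m_x\eta\psi\big)=\frac16\iint(1-\kappa)\big(5u^2-5\eta_xuv+v^2\big)+O(\Rr).
$$
Since $25\Lambda^2<20$, the quadratic form is positive definite. So the right-hand side is at least $3c\Er-C\Er_\kappa-C\Rr$ for some $c>0$. We conclude by subtracting $c$ times \eqref{m2} with $f=1$.
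\end{proof}

\bigskip
\noindent\textbf{Step 3: the kinetic energy under the beach.}
Let $\Pi_\lambda$ be the convolution with $\lambda\varrho(\lambda\,\cdot)$, where $\varrho\ge0$ is smooth, even and of integral $1$. We take the support of $\varrho$ so small that $\Pi_\lambda(\kappa f)$ is supported in $J_0$ for all $f$ and all $\lambda\ge1$. By Plancherel's identity,
\begin{equation}\label{moll}
\lambda^{-1/2}\|\partial_x\Pi_\lambda f\|_{L^2}+\lambda^{1/2}\|f-\Pi_\lambda f\|_{L^2}\le C\|f\|_{H^{1/2}} .
\end{equation}

\begin{lemm}\label{L:beach}
Let $\lambda\ge1$ and $r=\kappa(\eta-\Pi_\lambda\eta)$. Then, with $C$ independent of $\lambda$,
\begin{align}
\Er_\kappa&\le C\|\psi_x\|_{L^2}\sqrt\Dr+C\Rr,\label{k1}\\
(1-\Lambda)\Er_\kappa&\le\frac d{dt}\int r\psi+C\sqrt\Hr\,\Big(\sqrt{\lambda\Dr}+\lambda^{-1/2}\|\eta\|_{H^{1/2}}\Big)+C\Rr .\label{k2}
\end{align}
\end{lemm}
\begin{proof}
By Green's formula, $\int\kappa\psi G(\eta)\psi=\Er_\kappa+O(\Rr)$. The left-hand side equals $\int\partial_x(\kappa\psi)\Vb$, and \eqref{k1} follows since $\psi$ has mean zero.

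Next, $\partial_tr=\kappa G(\eta)\psi+\kappa\partial_x\Pi_\lambda\Vb$. Using \eqref{WW}, \eqref{Rel2} and \eqref{rem}, we get
$$
\frac d{dt}\int r\psi=\Er_\kappa+\iint r_xuv-\int\Vb\,\partial_x\Pi_\lambda(\kappa\psi)-g\int r\eta+O(\Rr).
$$
One has $|r_x|\le2\Lambda\kappa+C\|\eta\|_{L^\infty}$, so $|\iint r_xuv|\le\Lambda\Er_\kappa+C\Rr$. The third term involves $\Vb$ only on $J_0$. By \eqref{moll} and \eqref{trace} it is bounded by $C\sqrt{\lambda\Dr\Hr}$. By \eqref{moll} again, the fourth term is bounded by $C\lambda^{-1/2}\|\eta\|_{H^{1/2}}\sqrt\Hr$.
\end{proof}

\bigskip
\noindent\textbf{Step 4: end of the proof.}
We insert in Lemma~\ref{L:Mor} the estimate \eqref{k1} if $\Yr=\|\psi_x\|_{L^2}$, and the estimate \eqref{k2} if $\Yr=\|\eta\|_{H^{1/2}}$ (recall that $\Lambda<1$). By Young's inequality, in both cases,
\begin{equation}\label{diffineq}
\Hr\le\frac{d\Xi}{dt}+C_0\Big(\lambda\Dr+\frac{\Yr^2}\lambda+\ell^2+\|\eta\|_{L^\infty}\Hr\Big).
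\end{equation}
Here $\Xi$ is a fixed linear combination of the integral in Lemma~\ref{L:Mor} and, in the second case, of $\int r\psi$. The integral $\int m\eta\psi_x$ is bounded both by $C\|\eta\|_{L^2}\|\psi_x\|_{L^2}$ and by $C\|\eta\|_{H^{1/2}}\|\psi\|_{H^{1/2}}$. Consequently
$$
|\Xi|\le C\sqrt\Hr\,\Yr\le C\lambda\Hr(0)+C\lambda^{-1}\Yr^2 .
$$
None of these constants depends on $\lambda$.

By Theorem~\ref{T1} there is $t_0$, independent of the solution, such that $\|\eta(t)\|_{L^\infty}\le\min(a,1/(2C_0))$ for $t_0\le t\le T$. By \eqref{S}, the inequality \eqref{diffineq} holds on $[t_0,T]$, and its last term can be absorbed by the left-hand side.

If $T\le t_0+2$ there is nothing to prove. Otherwise multiply \eqref{diffineq} by $\theta(t)=\min(1,t-t_0,T-t)$ and integrate over $[t_0,T]$. The derivative $\theta'$ is supported in two intervals of length $1$. The part of $[0,T]$ outside $[t_0+1,T-1]$ contributes at most $(t_0+2)\Hr(0)$ to $\int_0^T\Hr\,dt$. Since $\int_0^T\Dr\,dt\le\Hr(0)$, we find
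$$
\int_0^T\Hr\,dt\le C\lambda\Hr(0)+\frac C\lambda\int_0^T\Yr^2\,dt+C\int_0^T\ell^2\,dt .
$$
Lemma~\ref{L:low} with $\eps=1/(2C)$ gives \eqref{main}. Taking $\lambda=1+2Ck$ in \eqref{main} gives \eqref{main2}. Theorem~\ref{T2} is proved.

\appendix
\section{Optimality for the linearized problem}\label{S:A}

Let $G_0=|D_x|\tanh(h|D_x|)$. On even functions of mean zero, the linearized system is
\begin{equation}\label{lin}
\partial_t\eta=G_0\psi,\qquad\partial_t\psi+g\eta=-\partial_x^{-1}(\chi\Vb),\qquad\Vb=-\partial_x^{-1}G_0\psi ,
\end{equation}
and its energy is $\Hr=\frac12\int(g\eta^2+\psi G_0\psi)$. We assume here that the even periodic extension of $\chi$ is smooth, as is the case in \cite{Al}.

\begin{prop}
There is $c>0$ with the following property. For $k=j\pi/L$, $j\ge1$, the solution of \eqref{lin} with initial data $(\cos(kx),0)$ satisfies
$$
\Hr(t)\ge\tfrac12\Hr(0)\quad\text{for }0\le t\le ck,\qquad\sup_{t\ge0}\|\eta(t)\|_{H^s}^2\le C_sk^{2s}\Hr(0)\quad\text{for }s\ge0 .
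$$
\end{prop}

With $T=ck$, these solutions satisfy $\int_0^T\|\eta\|_{H^{1/2}}^2\,dt\le Ck\int_0^T\Hr\,dt$, while
$$
\int_0^T\Hr\,dt\ge\frac{ck}2\,\Hr(0),\qquad\Hr(T)\ge c_sT^{-2s}\sup_t\|\eta(t)\|_{H^s}^2 .
$$
Letting $k\to\infty$, we see that neither the factor $1+k$ in \eqref{main2} nor the factor $T^{-2s}$ in \eqref{rate} can be improved for \eqref{lin}.

\begin{proof}
The unknown $\mathbf z=(\sqrt g\,\eta,G_0^{1/2}\psi)$ solves $\partial_t\mathbf z=\mathcal A\mathbf z$ with $\mathcal A=\mathcal L-\mathcal B^*\chi\mathcal B$. Here $\mathcal L$ is skew-adjoint and elliptic of order $1/2$, and the operator $\mathcal B\colon\mathbf z\mapsto\Vb$ has order $-1/2$. So $e^{t\mathcal A}$ is a contraction on $L^2$.

We argue as in \cite[Appendix A]{Al}. The operator $1-\mathcal A$ commutes with $e^{t\mathcal A}$, and it is an isomorphism from $H^{(n+1)/2}$ onto $H^{n/2}$ for every integer $n\ge0$. Hence $e^{t\mathcal A}$ is bounded on $H^{n/2}$, uniformly in $t\ge0$. The same holds for the adjoint semigroup. By duality and interpolation, $\|\mathbf z(t)\|_{H^s}\le C_s\|\mathbf z(0)\|_{H^s}$ for all real $s$. This gives the second assertion. With $s=-1/2$ it gives $\Dr(t)\le Ck^{-1}\Hr(0)$, and the first assertion follows from $d\Hr/dt=-\Dr$.
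\end{proof}

\end{document}
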